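\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hs}{\mathbb H}
\newcommand{\St}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\re}{Re}

\title[Second order uncertainty principles for all power weights]{Sharp second order uncertainty principles for all power weights, and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constant and all extremal functions of the second order $L^2$ Caffarelli-Kohn-Nirenberg inequalities, for the Laplacian and for the Hessian, in every dimension $N\ge2$ and for all power weights off the Hardy-Rellich line. This includes the region of symmetry breaking, where the constant is given by the first zero of an explicit series. We also obtain the best stability constant of the linearized inequality for all these weights. As an application, we find the best stability constant and the equality cases for the Hydrogen Uncertainty Principle in every dimension $N\ge 2$, a problem left open by Huang and Ye for $N\geq4$.
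\end{abstract}

\maketitle

\section{Introduction}

Many uncertainty principles have the form
\begin{equation}\label{HUP}
H(u)U(u)\ge\mu^2P(u)^2,\quad\forall\;u\in\Hs,
\end{equation}
with three positive quadratic forms which are homogeneous under dilations. One asks for the best constant $\mu_*$, the cone $\Sigma_*$ of extremal functions, and the best stability constant
\[
\St_*=\inf_{d_P(u,\Sigma_*)>0}\frac{\sqrt{H(u)U(u)}-\mu_*P(u)}{d_P(u,\Sigma_*)^2},\quad\mbox{where } d_P(u,\Sigma)^2=\inf_{v\in\Sigma}P(u-v).
\]
If $H$ and $U$ scale differently, any $u\ne0$ has a dilate with $H=U$. So \eqref{HUP} is equivalent to its \emph{linearized} form $H+U\ge2\mu P$, see \cite{CFL,H,HY}.

We study the following family. Let $N\ge2$, $a,b\in\R$, let $D$ be either $\Delta$ or the Hessian $\nabla^2$, and put
\[
H(u)=\int_{\R^N}\frac{|Du|^2}{|x|^{2a}}dx,\quad U(u)=\int_{\R^N}\frac{|\nabla u|^2}{|x|^{2b}}dx,\quad P(u)=\int_{\R^N}\frac{|\nabla u|^2}{|x|^{a+b+1}}dx.
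\]
The space $\Hs$ is the completion, for the norm $\sqrt{H+U}$, of the smooth real functions (modulo constants) whose gradient has compact support in $\R^N\setminus\{0\}$. For $D=\nabla^2$, \eqref{HUP} is the Caffarelli-Kohn-Nirenberg inequality for curl-free fields. We always assume $b\neq a+1$. On the excluded line $U=P$, and \eqref{HUP} is a Hardy-Rellich inequality.

The case $a=b=0$ is the Hydrogen Uncertainty Principle, whose best constant is denoted by $\HH_N$.

\smallskip\noindent
{\bf Theorem A.} {\sl $\HH_N=\frac{N+1}2$ for $N\ge5$ \cite{CFL} and for $N=4$ \cite{HY}, while $\HH_N<\frac{N+1}{2}$ for $N=2,3$ \cite{CT}.}

\smallskip
Huang-Ye \cite{HY} also estimated $\HH_2$ and $\HH_3$, and showed that they are attained. Recently Jleli-Samet \cite{JS} characterized these two numbers spectrally. Huang-Ye \cite{HY2} expressed them by continued fractions, classified the extremals, and obtained $\HH_2\approx0.84478056$, $\HH_3\approx1.82348779$. The best stability constant was left open in the last remark of \cite{HY}.

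To describe the weighted results, set $\gamma=1+a-b\ne0$, $\sigma=2+a-\frac N2$, $\kappa_k=k(k+N-2)$, and
\[
(\rho,\omega)=\begin{cases}\big(|a+\frac N2|,\ 4(1+a)^2\big)&\mbox{if }D=\Delta,\\[2pt]
\big(\sqrt{(\sigma-1)^2+N-1},\ 4(1+a)\big)&\mbox{if }D=\nabla^2.\end{cases}
\]

\noindent
{\bf Theorem B.} {\sl If $\omega\le\sigma^2+N-1$, then $\mu_*=\rho+\frac{|\gamma|}2$, with radial extremals.}

\smallskip
For $D=\nabla^2$ the hypothesis reads $(N-2a)^2\ge4(N+1)$, and the result is due to Cazacu-Flynn-Lam \cite{CFL2}. For $D=\Delta$ it reads $(N-2a-2)^2\ge8(1+a)(1+2a)$, and the result is due to Duong-Nguyen \cite{DN} (for $\sigma\ne0$). Both papers work with smooth functions which decay suitably at $0$ and $\infty$. Under the strict inequality, and for $\sigma\neq0$, \cite{DN} also proves stability with a non optimal constant. On the line $a+b+1=0$, $a>-1$, with $D=\Delta$, each spherical mode is solved by Kummer functions, and sharp stability results are given in \cite{DDLLN}. That paper also refers to a work on the stability of the curl-free inequality, which we have not seen.

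\medskip
Our aim is to remove every restriction on $(N,a,b)$ other than $\gamma\ne0$. The answer involves two special functions. We call $(q_1,q_2,q_3;c)$ \emph{admissible} if $c>0$, $q_3>\frac12$, and $q_1,q_2$ are either real and at least $\frac12$, or complex conjugate with real part larger than $\frac12$. Write
\[
A(z)=(z+q_1)(z+q_2)(z+q_3)=z^3+e_1z^2+e_2z+e_3.
\]
For $j\in\{0,1\}$, $0<\lambda\le e_1+j$ and $n\ge0$, let
\begin{equation}\label{coef}
\begin{gathered}
p_n=n+\frac{e_1+j+1-\lambda}2,\qquad \beta_n=-\frac{2p_n-1}{p_n}\Big(\frac{p_n-1}{p_n}\Big)^jA(-p_n),\\
v_n=\lambda c^2-(e_3+je_2)\frac{p_n-1}{p_n}+je_3\frac{2p_n-1}{p_n^2}.
\end{gathered}
\end{equation}
Define $\xi_0=1$ and
\begin{equation}\label{rec}
2(n+1)p_n^2\,\xi_{n+1}=\beta_n\xi_n-\sum_{\ell=0}^nv_\ell\xi_\ell,\qquad F_j(\lambda)=\sum_{n=0}^\infty v_n\xi_n.
\end{equation}
We will see that the series converges, and that $F_j$ has a smallest zero in $(0,e_1+j)$. We call this zero $\Lambda_j(q_1,q_2,q_3;c)$.

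For $k\ge1$, factor
\begin{equation}\label{hk}
h_k(\tau):=(\tau^2+\sigma^2+\kappa_k)(\tau^2+\rho^2+\kappa_k)-\omega\kappa_k=(\tau^2+m_1^2)(\tau^2+m_2^2)
\end{equation}
with $\re m_i\ge0$. If $D=\Delta$, then $m_1=|\sigma-k|$ and $m_2=|\sigma+k+N-2|$. Put $m_3=\sqrt{(\sigma-\gamma)^2+\kappa_k}$ and
\begin{equation}\label{par}
q_i=\frac12+\frac{m_i}{|\gamma|},\quad c=\frac{\sqrt{(\sigma-\frac\gamma2)^2+\kappa_k}}{|\gamma|},\quad \mu_{k,j}=|\gamma|\Lambda_j(q_1,q_2,q_3;c).
\end{equation}
For $k=0$, put $\mu_{0,j}=\rho+(j+\frac12)|\gamma|$. Finally, $r=|x|$, and $\Y_k$ is the space of spherical harmonics of degree $k$.

\begin{thm}\label{T1}
Let $N\ge2$, $b\ne a+1$ and $D\in\{\Delta,\nabla^2\}$. Then
\[
\mu_*=\min\big\{\mu_{k,0}:\ k=0\ \mbox{ or }\ \kappa_k<\omega-\sigma^2\big\}.
\]
For $D=\nabla^2$, this gives $\mu_*=\min\{\mu_{0,0},\mu_{1,0}\}$. The extremal functions are exactly the dilates of the elements of
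\[
E=\bigoplus_{k\in K}f_k(r)\Y_k,\qquad K=\{k\ge0:\mu_{k,0}=\mu_*\},
\]
where $f_0'(r)=r^{\sigma-1+\rho\,{\rm sgn}\gamma}e^{-r^\gamma/|\gamma|}$, and $f_k$ is given by \eqref{fk} for $k\ge1$.

Moreover, for fixed $N$ and $a$, there are radial extremals for every $b\ne a+1$ if and only if $\omega\le\sigma^2+N-1$.
\end{thm}

\begin{thm}\label{T2}
In the same setting, let $\mu'=\min_{k\notin K}\mu_{k,0}$, $\mu''=\min_{k\in K}\mu_{k,1}$ and $\delta_*=\min\{\mu',\mu''\}-\mu_*$. Then $\delta_*>0$ and
\begin{equation}\label{sta+}
H(u)+U(u)-2\mu_*P(u)\ge2\delta_*\,d_P(u,E)^2,\quad\forall\;u\in\Hs,
\end{equation}
where the constant $2\delta_*$ is optimal. Furthermore $\delta_*\le\St_*\le\mu'-\mu_*$. In particular, $\St_*=\mu'-\mu_*$ whenever $\mu'\le\mu''$.
\end{thm}

The last condition always holds when $a=b=0$. In that case $\Hs$ is the closure of $C_c^\infty(\R^N)$ for the norm $\|\Delta u\|_2+\|\nabla u\|_2$, and we get the following sharp form of Theorem A.

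\begin{thm}\label{T3}
Let $N\ge2$, $a=b=0$, $\nu=\frac{N+1}2$, and
\[
\LL_N=\Lambda_0\Big(\nu-1,\nu+1,\nu;\sqrt{(\nu-1)^2+1}\Big).
\]
Then $\LL_N<\nu$ for $N=2,3$, $\LL_N>\nu$ for $N\ge4$, and $\HH_N=\min\{\nu,\LL_N\}$. For all $u\in\Hs$,
\begin{equation}\label{staH}
\|\Delta u\|_2\|\nabla u\|_2-\HH_N\int_{\R^N}\frac{|\nabla u|^2}{|x|}dx\ge|\LL_N-\nu|\inf_{v\in\Sigma_*}\int_{\R^N}\frac{|\nabla(u-v)|^2}{|x|}dx.
\end{equation}
The constant $|\LL_N-\nu|$ is optimal. Equality holds exactly for the dilates of $\alpha(1+r)e^{-r}+f_1(r)Y$, with $\alpha\in\R$ and $Y\in\Y_1$. For $N\ge4$,
\begin{equation}\label{bounds}
1-\frac{2(N+3)}{(N-1)^2}<\LL_N-\nu<1-\frac{2(N+3)}{N^2-N+6}.
\end{equation}
\end{thm}

Thus the best stability constant is $1-\frac2N+O(N^{-2})$ for large $N$. With the values from \cite{HY2}, it is about $0.65522$ in $\R^2$ and $0.17651$ in $\R^3$.

The proof in \cite{HY2} uses Laguerre expansions in two Coulomb channels, and is tied to $a=b=0$. Here the Mellin transform turns each spherical mode into a second order difference equation, for arbitrary weights. After division by Gamma factors, this equation is both an eigenvalue problem for a positive kernel and a three-term recurrence. The kernel is of Birman-Schwinger type; Hilbert-Schmidt operators were used for the unweighted problem in \cite{JS}. The recurrence comes from a basis modelled on the one used for Wilson polynomials \cite{W}.

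Section 2 contains the preliminaries. Theorem \ref{T1} is proved in section 3, and Theorems \ref{T2} and \ref{T3} in section 4.

\section{Preliminaries}

We write $t=\log r$ and $\widetilde w(s)=\int_\R w(t)e^{-st}dt$. The gradient of a test function vanishes near $0$ and $\infty$. So its spherical components have the form $w(t)Y$, $Y\in\Y_k$, with $w\in C_c^\infty(\R)$ if $k\ge1$, and $w'\in C_c^\infty(\R)$ if $k=0$.

\begin{lem}\label{Lsym}
The forms $H,U,P$ are diagonal with respect to an orthonormal basis of spherical harmonics. Let $u=w(t)Y$ be as above, with $\|Y\|_{L^2(S^{N-1})}=1$, and set $g_1=e^{-\sigma t}w'$, $g_2=\sqrt{\kappa_k}\,e^{-\sigma t}w$. Then
\begin{equation}\label{phys}
\begin{gathered}
H(u)=\sum_{i=1}^2\int_\R(g_i'^2+\rho^2g_i^2)dt+\int_\R\big[g_2'^2+(\sigma^2+\kappa_k-\omega)g_2^2\big]dt,\\
U(u)=\sum_{i=1}^2\int_\R e^{2\gamma t}g_i^2dt,\qquad P(u)=\sum_{i=1}^2\int_\R e^{\gamma t}g_i^2dt.
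\end{gathered}
\end{equation}
For $k\ge1$, we also have
\begin{equation}\label{mellin}
\begin{aligned}
2\pi H(u)&=\int_\R h_k(\tau)|\widetilde w(\sigma+i\tau)|^2d\tau,\\
2\pi U(u)&=\int_\R(\tau^2+m_3^2)|\widetilde w(\sigma-\gamma+i\tau)|^2d\tau,\\
2\pi P(u)&=\int_\R(\tau^2+\gamma^2c^2)\big|\widetilde w(\sigma-\tfrac\gamma2+i\tau)\big|^2d\tau.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The formulas for $U$ and $P$ follow from polar coordinates and Plancherel's theorem. Let $\kappa=\kappa_k$ and $s=\sigma+i\tau$. As $r^2\Delta u=(w''+(N-2)w'-\kappa w)Y$, the symbol of $H$ for $D=\Delta$ is
\[
|s(s+N-2)-\kappa|^2=(|s|^2+\kappa)(|s+N-2|^2+\kappa)-\kappa(2\sigma+N-2)^2=h_k(\tau).
\]
Next, integrate the identity $|\nabla^2u|^2-(\Delta u)^2=\Delta|\nabla u|^2-\sum_{i,\ell}\partial_{i\ell}(\partial_iu\,\partial_\ell u)$ against $|x|^{-2a}$. With $\nabla_T$ the tangential part of the gradient, we get (see also \cite[Lemma 2.1]{DN})
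\[
\int_{\R^N}\frac{|\nabla^2u|^2-(\Delta u)^2}{|x|^{2a}}dx=\int_{\R^N}\frac{4a(1+a)|\nabla_Tu|^2-2a(N-1)|\nabla u|^2}{|x|^{2a+2}}dx.
\]
This lowers $\rho^2$ by $2a(N-1)$ and $\omega$ by $4a(1+a)$, which gives the stated values for $D=\nabla^2$. All these expressions are diagonal. Finally,
\[
h_k=(|s|^2+\kappa)(\tau^2+\rho^2)+\kappa(\tau^2+\sigma^2+\kappa-\omega)
\]
gives \eqref{phys}. For $k=0$ the same computation applies to the transform of $w'$.
\end{proof}

Since $H\ge0$, we have $h_k\ge0$ on $\R$. Hence $m_1^2m_2^2\ge0$ and $m_1^2+m_2^2>0$, so the parameters \eqref{par} are admissible.

By an \emph{eigenvalue} of a pair of quadratic forms $(Q,R)$, we mean a number $\lambda$ such that $Q(u,\cdot)=2\lambda R(u,\cdot)$ for some $u\ne0$ in the $Q$-completion of the test functions. The next lemma is the classical Coulomb problem.

\begin{lem}\label{Lcou}
Let $\varrho\ge0$. The pair
\[
\int_\R(g'^2+\varrho^2g^2+e^{2\gamma t}g^2)dt,\qquad\int_\R e^{\gamma t}g^2dt,\qquad g\in C_c^\infty(\R),
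\]
has a complete system of eigenfunctions, with simple eigenvalues $\varrho+(j+\frac12)|\gamma|$, $j\ge0$. The first eigenfunction is $X^{\varrho/|\gamma|}e^{-X}$, where $X=e^{\gamma t}/|\gamma|$.
\end{lem}

\begin{proof}
Let $\alpha=\varrho/|\gamma|$. By Laguerre's equation, the functions $g=X^\alpha e^{-X}L_j^{(2\alpha)}(2X)$ solve
\[
-(X\partial_X)^2g+\alpha^2g+X^2g=(2\alpha+2j+1)Xg.
\]
They are complete in $L^2(\R_+,dX)$, see \cite{Sz}. They belong to the completion, as we see with the cut-off $\zeta(\varepsilon t)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ near $0$. This works also for $\varrho=0$.
\end{proof}

\section{Weighted uncertainty principles}

Fix admissible parameters and put $\alpha_i=q_i-\frac12$. For $y(z)=\int_\R w(t)e^{zt}dt$ with $w\in C_c^\infty(\R;\mathbb C)$, let
\begin{align*}
Q(y)&=\int_\R(\tau^2+\alpha_1^2)(\tau^2+\alpha_2^2)\big|y(-\tfrac12+i\tau)\big|^2d\tau+\int_\R(\tau^2+\alpha_3^2)\big|y(\tfrac12+i\tau)\big|^2d\tau,\\
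R(y)&=\int_\R(\tau^2+c^2)|y(i\tau)|^2d\tau.
\end{align*}
We will use the functions
\[
G(z)=\Gamma(q_1+z)\Gamma(q_2+z)\Gamma(q_3-z),\qquad
\phi_p(z)=\frac{\Gamma(p)^2}{\Gamma(p+z)\Gamma(p-z)}=\prod_{\ell\ge0}\Big(1-\frac{z^2}{(p+\ell)^2}\Big).
\]
For $p\ge\frac12$, the product shows that $|\phi_p(z)|\le\cosh(\pi|z|)$ and $\phi_p(i\tau)>0$. Also $\phi_p\to1$ pointwise as $p\to\infty$.

\begin{prop}\label{Pmodel}
The form $R$ is compact with respect to $Q$. The first two eigenvalues $\lambda_0<\lambda_1$ of $(Q,R)$ are simple, and $\lambda_j$ is the smallest zero of $F_j$ in $(0,e_1+j)$. The corresponding eigenfunction is $GZ_j$, where
\begin{equation}\label{Z}
Z_j(z)=z^j\sum_{n\ge0}\xi_n\phi_{p_n}(z)
\end{equation}
is formed with $\lambda=\lambda_j$.
\end{prop}

The proof takes the next two subsections.

\subsection{Reduction to a positive kernel}
Set
\begin{gather*}
\Omega(z)=\prod_{i=1}^3\frac{2^{q_i-1/2}}{\sqrt\pi}\Gamma\Big(\frac{q_i+1+z}2\Big)\Gamma\Big(\frac{q_i+1-z}2\Big),\\
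\Omega_1(z)=\prod_{i=1}^3\frac{2^{q_i-3/2}}{\sqrt\pi}\Gamma\Big(\frac{q_i+z}2\Big)\Gamma\Big(\frac{q_i-z}2\Big).
\end{gather*}
Both functions are even and positive on $i\R$. The functional equation and the duplication formula for $\Gamma$ give
\begin{equation}\label{Om}
\begin{gathered}
\Omega(z\pm1)=A(\pm z)\Omega_1(z),\qquad\Omega(z)\Omega_1(z)=G(z)G(-z),\\
\big|\Omega(\pm\tfrac12+i\tau)\big|^2=\prod_{i=1}^3\Gamma(\alpha_i+1+i\tau)\Gamma(\alpha_i+1-i\tau).
\end{gathered}
\end{equation}
Therefore $\Theta=\Omega/G$ satisfies
\[
\big|\Theta(-\tfrac12+i\tau)\big|^2=(\tau^2+\alpha_1^2)(\tau^2+\alpha_2^2),\qquad\big|\Theta(\tfrac12+i\tau)\big|^2=\tau^2+\alpha_3^2.
\]
The function $\Theta$ is holomorphic near the strip $|\re z|\le\frac12$. Its only possible zero there is $-\frac12$, of order at most two. By Stirling's formula, in any vertical strip and for large $|\tau|$, $|\Omega(x+i\tau)|$ and $|G(x+i\tau)|$ are comparable to powers of $|\tau|$ times $e^{-3\pi|\tau|/2}$, and $|\Theta(x+i\tau)|\asymp|\tau|^{3/2-x}$.

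Let $\X$ be the Hilbert space of functions $\psi(z)=\int_\R\chi(t)e^{zt}dt$ with finite norm
\[
\|\psi\|_\X^2=4\pi\int_\R|\chi|^2\cosh t\,dt=\sum_\pm\int_\R\big|\psi(\pm\tfrac12+i\tau)\big|^2d\tau.
\]
For $\psi=\Theta y$, we then have
\[
Q(y)=\|\psi\|_\X^2,\qquad R(y)=\int_\R M(\tau)|\psi(i\tau)|^2d\tau,\qquad M(\tau)=\frac{\tau^2+c^2}{|\Theta(i\tau)|^2}.
\]
Here $M$ is even, continuous, positive and $O(|\tau|^{-1})$ at infinity.

The functions $\Theta y$ are dense in $\X$. Indeed, it suffices to approximate a function $\psi$ with $\chi\in C_c^\infty(\R)$. By dominated convergence,
\[
\psi_\varepsilon=\Big(\frac{2z+1}{2z+1+\varepsilon}\Big)^2\psi\to\psi\quad\mbox{in }\X,\ \mbox{ as }\varepsilon\to0^+.
\]
The quotient $\psi_\varepsilon/\Theta$ is holomorphic and rapidly decreasing in a slightly wider strip. So it is the transform of a smooth $w$ whose derivatives are all $O(e^{-\theta|t|})$, for some $\theta>\frac12$. The cut-offs of $w$ converge for $Q$. Thus the $Q$-completion is identified with $\X$.

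\begin{lem}\label{Lpos}
The form $R$ is compact, and its first two eigenvalues $\lambda_0<\lambda_1$ are simple. For $j=0,1$, the eigenfunction $\psi_j\in\X$ can be normalized so that $\psi_j(z)/z^j$ is even and positive on $i\R\setminus\{0\}$.
\end{lem}

\begin{proof}
The eigenvalue equation says that $\chi\cosh t$ is $\lambda$ times the inverse Fourier transform of $M\psi(i\,\cdot)$. Dividing by $\cosh t$, we see that it is equivalent to $\mathcal B\eta=\lambda^{-1}\eta$, where $\eta=\sqrt M\psi(i\,\cdot)$ and $\mathcal B$ is the nonnegative operator on $L^2(\R)$ with kernel
\[
\mathcal B(\tau,\tau')=\frac{\sqrt{M(\tau)M(\tau')}}{2\cosh\big(\frac\pi2(\tau-\tau')\big)}.
\]
Since $M\in L^2(\R)$, $\mathcal B$ is Hilbert-Schmidt, and $R$ is compact.

We now use the classical argument for oscillation kernels \cite{GK}. By Jentzsch's theorem, the top eigenvalue of a compact self-adjoint operator with positive kernel is simple, and has a positive eigenfunction. So $\lambda_0$ is simple, and its eigenfunction $\eta_0$ is positive and even.

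With $X=e^{\pi\tau}$, the kernel is $1/(X+X')$ times positive functions of $\tau$ and of $\tau'$. Hence $\det[\mathcal B(\tau_i,\tau'_\ell)]>0$ whenever $\tau_1<\tau_2$ and $\tau_1'<\tau_2'$. This determinant is the kernel of $\mathcal B\wedge\mathcal B$ on $L^2(\{\tau_1<\tau_2\})$, whose top eigenvalue is $1/(\lambda_0\lambda_1)$. By Jentzsch's theorem again, $\lambda_1$ is simple, and $\eta_0(\tau_1)\eta_1(\tau_2)-\eta_0(\tau_2)\eta_1(\tau_1)$ has a strict sign for a real eigenfunction $\eta_1$. So $\eta_1/\eta_0$ is strictly monotone. As $\mathcal B$ commutes with reflection, $\eta_1$ is even or odd. It must be odd, with one sign on $\R_+$.
\end{proof}

\subsection{Solution of the difference equation}
Let
\[
T_\lambda Z(z)=A(z)Z(z+1)+A(-z)Z(z-1)-2\lambda(c^2-z^2)Z(z).
\]
Suppose that $Z$ is entire and $|Z(z)|\le C(1+|z|)e^{\pi|z|}$. Then $\Omega Z$ is holomorphic and decays exponentially in $|\re z|\le1$, so it belongs to $\X$. Multiplying $\chi$ by $2\cosh t$ amounts to adding the shifts of $\psi$ by $\pm1$. Moreover $M\Omega=(c^2-z^2)\Omega_1$ on $i\R$, by \eqref{Om}. Hence
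\begin{equation}\label{green}
\langle\Omega Z,\psi\rangle_\X-2\lambda\int_\R M\,\Omega Z\,\overline\psi\,d\tau=\int_\R\Omega_1\,(T_\lambda Z)\,\overline\psi\,d\tau,\quad\forall\;\psi\in\X,
\end{equation}
where the functions are evaluated at $z=i\tau$.

\begin{lem}\label{Lthree}
With the notation \eqref{coef} and $p=p_n$,
\begin{equation}\label{three}
-\tfrac12T_\lambda(z^j\phi_p)=z^j\big[\beta_n(\phi_{p+1}-\phi_p)+v_n\phi_p-2nz^2\phi_p\big].
\end{equation}
\end{lem}

\begin{proof}
We have $p^2\phi_p(z)=(p^2-z^2)\phi_{p+1}(z)$ and $p^2\phi_p(z\pm1)=(p\mp z)(p\mp z-1)\phi_{p+1}(z)$. Put $\Pi(z)=(z+1)^jA(z)(p-z)(p-z-1)$. After division by $z^j\phi_{p+1}/p^2$, \eqref{three} becomes
\[
-\frac{\Pi(z)+(-1)^j\Pi(-z)}{2z^j}+\lambda(c^2-z^2)(p^2-z^2)=\beta_nz^2+(v_n-2nz^2)(p^2-z^2).
\]
Both sides are polynomials of degree at most two in $z^2$. On the left, the coefficient of $z^4$ is $2p-1-j-e_1+\lambda=2n$. The value at $z=0$ is
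\[
\lambda c^2p^2-(e_3+je_2)p(p-1)+je_3(2p-1)=v_np^2.
\]
The value at $z=p$ is $-p^{1-j}(p-1)^j(2p-1)A(-p)=\beta_np^2$. These three data agree with those of the right hand side.
\end{proof}

The case $n=0$ already gives a useful test.

\begin{lem}\label{Ltest}
Let $0<\lambda\le e_1+j$. If $v_0\le\min\{0,\beta_0\}$, then $\lambda_j\ge\lambda$. If $v_0\ge\max\{0,\beta_0\}$, then $\lambda_j\le\lambda$. Both conclusions are strict unless $v_0=\beta_0=0$. In particular, $\lambda_j<e_1+j$.
\end{lem}

\begin{proof}
Take $Z=z^j\phi_{p_0}$ and $\psi=\psi_j$ in \eqref{green}. By \eqref{three},
\[
(\lambda_j-\lambda)\int_\R M\Omega\,\phi_{p_0}z^j\overline{\psi_j}\,d\tau=-\int_\R\Omega_1\phi_{p_0}z^j\overline{\psi_j}\Big(v_0-\frac{\beta_0\tau^2}{p_0^2+\tau^2}\Big)d\tau.
\]
Since $z^j\overline{\psi_j}>0$ for $\tau\ne0$, the first assertions follow. For $\lambda=e_1+j$, we have $p_0=\frac12$, $\beta_0=0$ and $v_0=\lambda c^2+e_3+je_2>0$.
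\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmodel} completed]
Let $0<\lambda<e_1+j$ and $J_n=\sum_{\ell\le n}v_\ell\xi_\ell$. The sequence $(v_n)$ is bounded, and
\[
\frac{\beta_n}{2(n+1)p_n^2}=1-\frac\theta n+O(n^{-2}),\qquad\theta=1+\frac{e_1+j+\lambda}2>\frac32.
\]
So for large $n$, $x_n=n^{3/2}|\xi_n|$ satisfies
\[
x_{n+1}\le x_n+Cn^{-3/2}|J_n|,\qquad|J_{n+1}|\le|J_n|+Cn^{-3/2}x_{n+1}.
\]
It follows that $x_n+|J_n|$ is bounded, hence $\xi_n=O(n^{-3/2})$. Thus $F_j(\lambda)$ is well defined, and the series \eqref{Z}, formed with this $\lambda$, defines an entire function $Z$ to which \eqref{green} applies. This function is not zero, since by dominated convergence
\[
\frac{Z(i\tau)}{(i\tau)^j\phi_{p_0}(i\tau)}=\sum_{n\ge0}\xi_n\prod_{\ell<n}\frac{p_\ell^2}{p_\ell^2+\tau^2}\to1\quad\mbox{as }\tau\to\infty.
\]
Note that $-z^2\phi_{p_{n+1}}=p_n^2(\phi_{p_n}-\phi_{p_{n+1}})$. Together with \eqref{three} and \eqref{rec}, this gives by induction
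\[
-\tfrac12T_\lambda\Big(z^j\sum_{\ell\le n}\xi_\ell\phi_{p_\ell}\Big)=z^j\Big[J_n\phi_{p_n}+\frac{\beta_n\xi_n}{p_n^2}z^2\phi_{p_{n+1}}\Big].
\]
As $\beta_n\xi_n/p_n^2=O(n^{-1/2})$, letting $n\to\infty$ yields
\begin{equation}\label{key}
T_\lambda Z=-2F_j(\lambda)z^j.
\end{equation}

If $F_j(\lambda)=0$, then \eqref{green} shows that $\Omega Z$ is an eigenfunction of parity $(-1)^j$, with eigenvalue $\lambda$. So $\lambda\ge\lambda_j$ by Lemma \ref{Lpos}. Conversely, take $\lambda=\lambda_j$, which is allowed by Lemma \ref{Ltest}, and $\psi=\psi_j$. Then \eqref{green} and \eqref{key} give
\[
0=F_j(\lambda_j)\int_\R\Omega_1z^j\overline{\psi_j}\,d\tau.
\]
The integral is positive, so $F_j(\lambda_j)=0$. Hence $\Omega Z_j$ is a multiple of $\psi_j$, and the corresponding $y$ is $\Omega Z_j/\Theta=GZ_j$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We find the spectrum of $(H+U,P)$ mode by mode. For $k=0$, by \eqref{phys} and Lemma \ref{Lcou}, the first two eigenvalues are $\mu_{0,0}$ and $\mu_{0,1}$, and the first eigenfunction is $f_0$.

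For $k\ge1$, let $y(z)=|\gamma|^{-z}\widetilde w(\sigma-\frac\gamma2-\gamma z)$. With the parameters \eqref{par}, the identities \eqref{mellin} become
\[
2\pi(H+U)(u)=\gamma^4Q(y),\qquad2\pi P(u)=|\gamma|^3R(y).
\]
By Proposition \ref{Pmodel}, the first two eigenvalues of this mode are $\mu_{k,0}<\mu_{k,1}$. Inverting the transform, the first eigenspace is $f_k(r)\Y_k$, with the real profile
\begin{equation}\label{fk}
f_k(r)=r^{\sigma-\frac\gamma2}\int_\R G(i\tau)Z_0(i\tau)\Big(\frac{r^\gamma}{|\gamma|}\Big)^{-i\tau}d\tau.
\end{equation}

We have $h_k\ge(\tau^2+\sigma^2+\kappa_k)(\tau^2+\rho^2+\kappa_k-|\omega|)$. For large $k$, apply Lemma \ref{Lcou} to $g_1$ and $g_2$, with $\varrho^2=\rho^2+\kappa_k-|\omega|$. This shows that $\mu_{k,0}\to\infty$. So $P$ is compact on $\Hs$, the lowest eigenvalue is $\min_k\mu_{k,0}$, and its eigenspace is $E$. Since any $u\ne0$ has a dilate with $H=U$, we obtain $\mu_*=\min_k\mu_{k,0}$, and $\Sigma_*$ consists of the dilates of the elements of $E$.

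Let now $k\ge1$ and $\kappa_k\ge\omega-\sigma^2$. By \eqref{phys} and Lemma \ref{Lcou},
\[
H(u)+U(u)\ge2\mu_{0,0}P(u)+\int_\R g_2'^2dt
\]
on this mode, and the inequality extends to the completion. For the first eigenfunction, $g_2$ is not constant, because $g_2\ne0$ and $P<\infty$. Therefore
\begin{equation}\label{high}
\mu_{k,0}>\mu_{0,0}\quad\mbox{if }k\ge1\mbox{ and }\kappa_k\ge\omega-\sigma^2.
\end{equation}
This proves the formula for $\mu_*$. For $D=\nabla^2$, we have $\omega-\sigma^2=2N-(a-\frac N2)^2\le\kappa_2$, so \eqref{high} holds for all $k\ge2$.

If $\omega\le\sigma^2+N-1$, then $K=\{0\}$ for every $b\ne a+1$, by \eqref{high}. Suppose instead that $\omega>\sigma^2+N-1$. Take $k=1$ and $w=e^{\sigma t}\zeta(\varepsilon t)$, with $0\ne\zeta\in C_c^\infty(\R)$. For small $\varepsilon$, \eqref{phys} gives $H(u)<\rho^2I$, where $I=\int_\R(g_1^2+g_2^2)dt$. Fix such a $u$ and let $b\to a+1$. Then $U(u)$ and $P(u)$ tend to $I$. So $\mu_*<\rho<\mu_{0,0}$ for $b$ close to $a+1$, and no extremal is radial. \qed

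\begin{rem}
For given $(N,a,b)$, Lemma \ref{Ltest} with $j=0$ and $\lambda=\mu_{0,0}/|\gamma|$ provides algebraic sufficient conditions for symmetry, and for symmetry breaking.
\end{rem}

\section{Sharp stability}

\subsection{Proof of Theorem \ref{T2}}
By section 3.3, the smallest eigenvalue of $(H+U,P)$ above $\mu_*$ is $\min\{\mu',\mu''\}$. The spectral theorem gives \eqref{sta+}, with equality exactly on $E\oplus E'$, where $E'$ is the eigenspace of this second eigenvalue.

We pass to the product form as in \cite[Lemma 1.1]{HY}. The quotient defining $\St_*$ is dilation invariant, so we may assume $H(u)=U(u)$. Then
\begin{equation}\label{chain}
\sqrt{H(u)U(u)}-\mu_*P(u)\ge\delta_*d_P(u,E)^2\ge\delta_*d_P(u,\Sigma_*)^2,
\end{equation}
hence $\St_*\ge\delta_*$.

Next, take $k\notin K$ with $\mu_{k,0}=\mu'$, and $0\ne u\in f_k\Y_k$. Dilations preserve each mode, so $u$ is $P$-orthogonal to $\Sigma_*$, and $d_P(u,\Sigma_*)^2=P(u)$. Since $\sqrt{HU}\le\frac12(H+U)=\mu'P$ at $u$, we get $\St_*\le\mu'-\mu_*$. \qed

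\subsection{The Hydrogen Uncertainty Principle}
We prove Theorem \ref{T3}. Let $a=b=0$, so that both choices of $D$ give the same $H$.

First we identify $\Hs$. Given $u\in C_c^\infty(\R^N)$, let $\zeta_\varepsilon$ be a fixed smooth function of $\log r/\log\varepsilon$, equal to $1$ for $r\le\varepsilon^2$ and to $0$ for $r\ge\varepsilon$. Then $u-\zeta_\varepsilon(u-u(0))$ is one of our test functions, and
\[
(H+U)\big(\zeta_\varepsilon(u-u(0))\big)\le C\varepsilon^N+C|\log\varepsilon|^{-1}.
\]
Conversely, our test functions belong to $C_c^\infty(\R^N)$ up to a constant. So $\Hs$ is the closure of $C_c^\infty(\R^N)$, and $\HH_N=\mu_*$.

Here $\gamma=1$, $\mu_{0,0}=\nu$, $\mu_{0,1}=\nu+1$ and $f_0=-(1+r)e^{-r}$. For $k\ge1$, put $\nu_k=k+\frac{N-1}2$. Then \eqref{par} gives
\[
(q_1,q_2,q_3)=(\nu_k-1,\nu_k+1,\nu_k),\qquad c^2=(\nu_k-1)^2+k.
\]
In particular $\mu_{1,0}=\LL_N$. We apply Lemma \ref{Ltest} three times.

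\smallskip
$\bullet$ Let $j=0$ and $\lambda=\nu_k$. Then $p_0=\nu_k+\frac12$ and
\[
\beta_0=-\frac{3\nu_k}{2(2\nu_k+1)}<0,\qquad v_0-\beta_0=\frac{(4-N)\nu_k}2.
\]
Hence
\begin{equation}\label{e1}
\mu_{k,0}>\nu_k\quad\mbox{for all }k\ge1,\mbox{ if }N\ge4.
\end{equation}

$\bullet$ Let $j=0$, $k=1$ and $\lambda=\nu+1-\delta$, with $0<\delta\le2$. Then $p_0=\nu+\frac\delta2$ and
\[
\beta_0=\Big(2-\frac1{p_0}\Big)\frac\delta2\Big(\frac{\delta^2}4-1\Big)\in(-\delta,0],\qquad v_0=\nu+1-\delta\Big(c^2+\frac{\nu^2-1}{2\nu+\delta}\Big).
\]
For $\delta=\frac{\nu+1}{c^2+\nu/2}=\frac{2(N+3)}{N^2-N+6}$ we have $v_0>0$, so
\begin{equation}\label{e2}
\LL_N<\nu+1-\frac{2(N+3)}{N^2-N+6}\quad\mbox{for all }N\ge2.
\end{equation}
In particular, $\LL_N<\nu$ for $N=2,3$. For $N\ge4$, the value $\delta=\frac{\nu+1}{(\nu-1)^2}=\frac{2(N+3)}{(N-1)^2}$ is less than $2$ and gives $v_0<-\delta$. So $\LL_N>\nu+1-\delta$, and \eqref{bounds} is proved.

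\smallskip
$\bullet$ Let $j=1$, $k=1$ and $\lambda=\nu$. Then $p_0=\nu+1$, $\beta_0=0$ and $v_0=-(N-1)\nu$. Hence
\begin{equation}\label{e3}
\mu_{1,1}>\nu\quad\mbox{for all }N\ge2.
\end{equation}

We can now order the eigenvalues. If $N\ge4$, then \eqref{e1} and \eqref{e2} give
\[
\mu_{0,0}=\nu<\LL_N<\nu+1=\mu_{0,1},\qquad\mu_{k,0}>\nu+1\ \mbox{ for }k\ge2.
\]
If $N=2,3$, then \eqref{e2}, \eqref{e3} and \eqref{high} give
\[
\LL_N<\nu=\mu_{0,0}<\mu_{1,1},\qquad\mu_{k,0}>\nu\ \mbox{ for }k\ge2.
\]
In both cases the two lowest eigenvalues are $\nu$ and $\LL_N$, we have $\mu'<\mu''$, and $E\oplus E'=\R f_0\oplus f_1\Y_1$. Theorems \ref{T1} and \ref{T2} yield $\HH_N=\min\{\nu,\LL_N\}$ and $\St_*=|\LL_N-\nu|$.

If equality holds in \eqref{staH}, then \eqref{chain} shows that a dilate of $u$ lies in $E\oplus E'$. Conversely, let $u=u_1+u_2$ with $u_1\in E$ and $u_2\in E'$. Each $u_i$ minimizes $(H+U)/P$ in its mode, so $H(u_i)=U(u_i)$ by scaling. The two modes are different, hence $H(u)=U(u)$ and $d_P(u,\Sigma_*)^2=P(u_2)$. Both sides of \eqref{staH} then equal $|\LL_N-\nu|P(u_2)$. \qed

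\begin{rem}
For $a=0$, $b=-1$ and $k\ge1$, we have $q_1=c$ and $q_2=c+1$. Then $v_0=\beta_0=0$ at $j=0$, $\lambda=q_3$, so that $\mu_{k,0}=1+\frac12\sqrt{N^2+4\kappa_k}$. Theorem \ref{T2} gives $\St_*=\frac12(\sqrt{N^2+4N-4}-N)$, which recovers the constant of \cite[Theorem 1.3]{HY}.

In general the series \eqref{rec} does not terminate, and we have no closed form for its zeros, not even for $\LL_N$. Also, when $\mu''<\mu'$, the constant in \eqref{sta+} is optimal, but for $\St_*$ we only have the two bounds of Theorem \ref{T2}.
\end{rem}

\end{document}
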